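\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Bipartite Eulerian polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Neggers conjectured that the $P$-Eulerian polynomial of a naturally labeled poset has only real zeros. This is false in general, but it was recently proved for zig-zag posets, as predicted by Petersen and Zhuang. We show that their prediction is an instance of a general phenomenon in height two: there is an absolute constant $c>0$ such that the Neggers conjecture holds for every bipartite poset on $n$ elements with maximum degree at most $n^c$. Nothing else is assumed about the underlying graph.

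The proof combines the inequality $\Omega(m)^2>4\,\Omega(m-1)\Omega(m+1)$ for the order polynomial at small $m$ with an expansion into connected blocks at large $m$. We also show that the theorem fails for posets of larger bounded height, even with polylogarithmic degrees, and that the Neggers conjecture fails for trees.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a naturally labeled poset with $n$ elements. Its \emph{order polynomial} $\Omega_P(m)$ counts the order-preserving maps from $P$ to $[m]=\{1,\dots,m\}$. Its \emph{$P$-Eulerian polynomial} is $A_P(t)=\sum_w t^{1+\des(w)}$, where $w$ runs over the linear extensions of $P$ and $\des$ counts descents. Each determines the other through the identity
\begin{equation}\label{eq:ogf}
 \frac{A_P(t)}{(1-t)^{n+1}}=\sum_{m\ge1}\Omega_P(m)t^m;
\end{equation}
see \cite[Section 3.15]{EC1}. An antichain gives the classical Eulerian polynomial $A_n(t)$, whose zeros are real.

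In 1978, Neggers \cite{Neggers} conjectured that $A_P(t)$ always has only real zeros. Br\"and\'en \cite{BrCounter} disproved Stanley's extension of this conjecture to arbitrary labelings, and Stembridge \cite{Stembridge} disproved the original one. The conjecture does hold for several structured families \cite{BraunJal,Brenti}, notably for series-parallel posets, which include rooted trees \cite{Wagner}.

Petersen and Zhuang \cite{PZ} studied the zig-zag posets $p_1<p_2>p_3<\cdots$ and conjectured that their $P$-Eulerian polynomials are real-rooted. This was proved by Alexandersson \cite{Alex} and by Torres \cite{Torres}, and Cao and Fu \cite{CaoFu} proved the analogue for crowns. The zig-zag proofs start from explicit recurrences or an explicitly diagonalized transfer matrix. It is natural to ask whether a more general feature of these posets is responsible. A zig-zag poset has height two, it is sparse, and its Hasse diagram is a tree. We show that the first two features together suffice, while neither of the last two suffices alone.

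Call a poset \emph{bipartite} if every element is minimal or maximal, but not both. Its Hasse diagram is an arbitrary bipartite graph without isolated vertices. In any poset, the \emph{degree} of an element is the number of other elements comparable to it.

\begin{thm}[Bipartite posets]\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\Delta\ge2$, and let $P$ be a bipartite poset with $n\ge\Delta^C$ elements, each of degree at most $\Delta$. Then all zeros of $A_P(t)$ are real and simple.
\end{thm}

For example, the theorem applies in all large dimensions to the two middle ranks of the Boolean lattice and to the hypercube graph. It also applies to the vertex--edge incidence poset of every large graph of subpolynomial degree without isolated vertices. We do not compute $C$, so the results on zig-zags and crowns are recovered only for large $n$. Dense bipartite posets remain open.

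The assumption on the height cannot be dropped.

\begin{thm}[Larger height]\label{thm:height}
There are arbitrarily large posets $P$ of bounded height, with all degrees at most $(\log|P|)^{O(1)}$, such that $A_P(t)$ has nonreal zeros.
\end{thm}

\begin{thm}[Trees]\label{thm:trees}
There are infinitely many posets $P$ whose Hasse diagram is a tree with a single branch point and for which $A_P(t)$ has nonreal zeros.
\end{thm}

As in Torres's proof \cite{Torres}, we locate the extreme zeros by comparing consecutive terms of \eqref{eq:ogf}, and the central zeros by summing over poles in the variable $\log t$. Without a transfer matrix, both steps need new input. For the extreme zeros, we prove that
\[
 q(m):=\frac{\Omega_P(m)^2}{\Omega_P(m-1)\,\Omega_P(m+1)}>4,
\]
which is Hutchinson's condition \cite{Hutchinson}. The constant $4$ comes from the inequality $p(1-p)\le 1/4$, applied to two classes of $P$-partitions. For the central zeros, we approximate $\Omega_P$ by a polynomial with nonnegative coefficients, with an error bound that survives the exponential cancellation in \eqref{eq:ogf} at complex $t$.

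Section \ref{sec:bg} fixes notation. Section \ref{sec:small} proves $q(m)>4$ for small $m$, and Section \ref{sec:blocks} develops the expansion for large $m$. We prove Theorem \ref{thm:main} in Section \ref{sec:proof}, and Theorems \ref{thm:height} and \ref{thm:trees} in Section \ref{sec:other}. Section \ref{sec:open} lists open questions.

\section{$P$-partitions and bipartite posets}\label{sec:bg}

\subsection{Basic properties}
Until Section \ref{sec:other}, $P$ is a bipartite poset with $n$ elements, all of degree at most $\Delta\ge2$, and $\Omega=\Omega_P$. We write $X$ for the set of minimal elements and $Y$ for the set of maximal elements. An \emph{edge} is a relation $x<y$. Passing to the dual poset does not change $\Omega$, so we assume $|Y|\ge n/2$. Since all maximal chains have two elements, we have \cite[Section 3.15]{EC1}
\begin{equation}\label{eq:pal}
 A_P(t)=t^nA_P(1/t).
\end{equation}

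For a real function $f$ defined at least on $X$, put
\[
 \ell_y(f)=\max\{f(x):x<y\}\quad(y\in Y),\qquad L(f)=\frac1{|Y|}\sum_{y\in Y}\ell_y(f).
\]
Let $f\colon P\to[m]$ be a uniformly random order-preserving map. Given $f|_X$, the values $f(y)$ are independent and uniform on $\{\ell_y(f),\dots,m\}$. Given $f|_Y$, the values $f(x)$ are independent and uniform on initial segments of $[m]$.

For example, let $P$ be complete bipartite with $|X|=|Y|=N$. Then $A_P(t)=A_N(t)^2/t$, so every negative zero is double. Here
\[
 q(2)=\frac{(2^{N+1}-1)^2}{4^N+2\cdot3^N-2^{N+1}},
\]
which tends to $4$ from below. Thus both the simplicity of the zeros and the inequality $q(m)>4$ require some restriction on the degrees.

\subsection{Asymptotic conventions}\label{sec:conv}
If Theorem \ref{thm:main} failed for every $C$, there would be a sequence of counterexamples with
\begin{equation}\label{eq:seq}
 n\to\infty\qquad\text{and}\qquad\Delta=n^{o(1)}.
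\end{equation}
We therefore let $P$ run through an arbitrary sequence satisfying \eqref{eq:seq}, and prove that $A_P(t)$ eventually has only simple real zeros. All asymptotic notation in Sections \ref{sec:small}--\ref{sec:proof} refers to this sequence.

\section{The order polynomial for small $m$}\label{sec:small}

Fix $m\ge2$, and let $f,g\colon P\to[m]$ be independent uniformly random order-preserving maps.

\subsection{Obstructions}

\begin{defn}[Obstruction]
An edge $x<y$ is an \emph{obstruction} for $(f,g)$ if $f(x)=1$, $g(y)=m$, and $f(y)\le g(x)$. The pair $(f,g)$ is \emph{unobstructed} if it has no obstruction.
\end{defn}

The following exchange argument is of the kind introduced by Daykin, Daykin, and Paterson \cite{DDP}; see \cite{CPP} for the resulting log-concavity of order polynomials. What we need is information about the image of the injection.

\begin{lemma}\label{lem:inj}
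We have $1/q(m)\le\Pr[(f,g)\text{ is unobstructed}]$. In particular, $q(m)\ge1$.
\end{lemma}

\begin{proof}
There are $\Omega(m-1)\Omega(m+1)$ pairs of order-preserving maps $\alpha\colon P\to\{1,\dots,m-1\}$ and $\beta\colon P\to\{0,\dots,m\}$. Given such a pair, let $\Gamma$ be the graph on $P$ formed by the edges $x<y$ with
\[
 \max(\alpha(x),\beta(x))>\min(\alpha(y),\beta(y)).
\]
On such an edge, either $\beta(y)\ge\beta(x)>\alpha(y)\ge\alpha(x)$, or the same holds with $\alpha$ and $\beta$ interchanged. Let $T$ be the union of the components of $\Gamma$ that meet $\beta^{-1}(m)$. It follows that $\beta>\alpha$ on $T$.

Exchange the values of $\alpha$ and $\beta$ on $T$. This gives maps $\alpha'\colon P\to[m]$ and $\beta'\colon P\to\{0,\dots,m-1\}$. They are order-preserving, because an edge with exactly one end in $T$ is not in $\Gamma$. Both $\Gamma$ and $T$ depend only on the unordered pairs $\{\alpha(p),\beta(p)\}$, so the map $(\alpha,\beta)\mapsto(f,g)=(\beta'+1,\alpha')$ is injective.

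Suppose that $x<y$ is an obstruction for this pair. Then $\alpha'(x)>\beta'(y)$, so the edge lies in $\Gamma$. Also $\alpha'(y)=m$, so $y\in T$. Hence $x\in T$ and $f(x)=\alpha(x)+1\ge2$, a contradiction.
\end{proof}

Next we show that in a typical unobstructed pair, $f$ lies almost a full step above $g$, or more.

\begin{lemma}\label{lem:step}
The probability that $(f,g)$ is unobstructed and $L(f)-L(g)\le0.9$ is at most $2\exp(-|Y|/(20m^3\Delta))$.
\end{lemma}

\begin{proof}
Let $\nu$ be the largest size of a matching formed by edges $x<y$ with $f(y)\le g(x)$, and let $\nu_0=|Y|/(20m\Delta)$. The number $\nu$ depends only on $f|_Y$ and $g|_X$. Given these restrictions, the edges of such a matching are obstructions independently, each with probability at least $m^{-2}$. Hence
\[
 \Pr[\text{unobstructed and }\nu\ge\nu_0]\le e^{-\nu_0/m^2}.
\]

Now condition instead on $f|_X$ and $g|_X$, and suppose that $L(f)-L(g)\le0.9$. The numbers $d_y=\max(0,\ell_y(g)-\ell_y(f)+1)$ then have sum at least $|Y|/10$. For each $y$, choose $x(y)<y$ with $g(x(y))=\ell_y(g)$. Among the elements $y$ with a given $x(y)$, keep one with the largest $d_y$. The kept edges $x(y)<y$ form a matching, and their $d_y$ have sum at least $|Y|/(10\Delta)$.

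The events $f(y)\le g(x(y))$ are independent and have probabilities at least $d_y/m$. So the expected number of kept edges with this property is at least $2\nu_0$. By the Chernoff bound, $\nu<\nu_0$ has conditional probability at most $e^{-\nu_0/4}\le e^{-\nu_0/m^2}$.
\end{proof}

\subsection{There is no room for two steps}
We use the four functions theorem of Ahlswede and Daykin \cite{AD}. It says that if nonnegative functions on a finite distributive lattice satisfy $h_1(a)h_2(b)\le h_3(a\vee b)h_4(a\wedge b)$ for all $a,b$, then $(\sum h_1)(\sum h_2)\le(\sum h_3)(\sum h_4)$.

\begin{lemma}\label{lem:conc}
There is a real number $a$ such that
\[
 \Pr\bigl[a\le L(f)<a+\tfrac32\bigr]\ge1-2\exp\bigl(-|Y|/(8m^2)\bigr).
\]
\end{lemma}

\begin{proof}
A vector $\xi\in[m]^X$ has $W(\xi)=\prod_y(m+1-\ell_y(\xi))$ order-preserving extensions to $P$. Set $W=0$ outside $[m]^X$. For $\xi,\eta\in[m]^X$, define
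\[
 \xi^*=(\xi-1)\vee\eta\qquad\text{and}\qquad\eta^*=((\xi-1)\wedge\eta)+1,
\]
both of which lie in $[m]^X$.

Fix $y$, and write $l=\ell_y(\xi)$ and $l'=\ell_y(\eta)$. Then $\ell_y(\xi^*)=\max(l-1,l')$ and $\ell_y(\eta^*)\le\min(l,l'+1)$. If $l\le l'+1$, the contribution of $y$ to $W(\xi^*)W(\eta^*)$ is at least its contribution to $W(\xi)W(\eta)$. If $l\ge l'+2$, it is at least
\[
 (m+2-l)(m-l')=(m+1-l)(m+1-l')+(l-l'-1).
\]
In both cases the ratio of the contributions is at least $\exp((l-l'-1)/(2m^2))$. Putting $\varepsilon=\exp(-|Y|/(8m^2))$, we conclude that
\[
 L(\xi)-L(\eta)\ge\tfrac32\quad\Longrightarrow\quad W(\xi)W(\eta)\le\varepsilon^2\,W(\xi^*)W(\eta^*).
\]
The four functions theorem on $\{0,\dots,m\}^X$, in the variables $\xi-1$ and $\eta$, now gives
\[
 \Pr[L(f)\ge a+\tfrac32]\cdot\Pr[L(f)\le a]\le\varepsilon^2
\]
for every real $a$. Take the least $a$ with $\Pr[L(f)\le a]\ge\varepsilon$. Then each of the events $L(f)<a$ and $L(f)\ge a+\frac32$ has probability at most $\varepsilon$.
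\end{proof}

\begin{prop}\label{prop:four}
For large $n$, we have $q(m)>4$ whenever $2\le m\le n^{0.3}$.
\end{prop}

\begin{proof}
Take $a$ from Lemma \ref{lem:conc}, and consider the events
\begin{align*}
 E&=\{(f,g)\text{ is unobstructed},\ L(f)>a+0.9,\ L(g)<a+0.6\},\\
 E'&=\{L(f)>a+0.75,\ L(g)\le a+0.75\}.
\end{align*}
The three lemmas give $1/q(m)\le\Pr[E]+\exp(-n^{0.1-o(1)})$. We have $E\subseteq E'$. Since $f$ and $g$ are independent and identically distributed, $\Pr[E']$ has the form $p(1-p)$ and is at most $1/4$.

To absorb the error term, fix an edge $x<y$. Given $(f,g)\in E$, change $f$ to $1$ at $y$ and at every element below $y$, and change $g(y)$ to $m$. Both maps remain order-preserving, and $x<y$ becomes an obstruction. The value $L(g)$ is unchanged, and $L(f)$ drops by at most $m\Delta^2/|Y|=o(1)$. So the new pair lies in $E'\setminus E$. This operation is at most $m^{\Delta+2}$-to-one, and therefore
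\[
 \Pr[E]\,(1+m^{-\Delta-2})\le\Pr[E']\le\tfrac14.
\]
As $m^{-\Delta-2}\ge\exp(-n^{o(1)})$, we obtain $1/q(m)<1/4$.
\end{proof}

\section{Block expansions}\label{sec:blocks}

A \emph{block} is a nonempty subset of $P$ that induces a connected subgraph of the Hasse diagram. A given element lies in at most $(e\Delta)^{k-1}$ blocks of size $k$ \cite[Lemma 2.1]{BCKL}. A \emph{block sequence} is an ordered partition $(S_1,\dots,S_k)$ of $P$ into blocks in which no element of a later block lies below an element of an earlier one.

\subsection{An exact formula}
For a block $S$ with $|S|\le4$, let $\phi(S)$ be the linear coefficient of the order polynomial of $S$. Table \ref{tab:phi} shows that $0\le\phi(S)\le1$.

\begin{table}[ht]
\[
\begin{array}{l|c|c}
 S&\Omega_S(m)&\phi(S)\\ \hline
 \text{point}&m&1\\
 \text{edge}&m(m+1)/2&1/2\\
 \text{path on three vertices}&m(m+1)(2m+1)/6&1/6\\
 \text{path on four vertices}&m(m+1)(5m^2+5m+2)/24&1/12\\
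 \text{star on four vertices}&m^2(m+1)^2/4&0\\
 \text{cycle on four vertices}&m(m+1)(m^2+m+1)/6&1/6
\end{array}
\]
\caption{The blocks with at most four elements, up to duality.}\label{tab:phi}
\end{table}

The proof of the next result uses a truncated Floquet--Magnus transformation, a standard device for periodically driven systems with local interactions; see, for example, \cite{ADHH}.

\begin{prop}\label{prop:exact}
There are an absolute constant $C_0>0$ and piecewise continuous functions $c_S$ of period $1$, one for each block $S$, such that
\begin{equation}\label{eq:exact}
 \Omega(m)=\sum_{(S_1,\dots,S_k)}\ \int_{0<\xi_1<\dots<\xi_k<m}\ \prod_{i=1}^kc_{S_i}(\xi_i)\,d\xi
\end{equation}
for all positive integers $m$, where the sum is over all block sequences. For $|S|\le4$, the function $c_S$ is the constant $\phi(S)$. For $|S|\ge5$, we have $|c_S|\le\Delta^{C_0(|S|-1)}$.
\end{prop}

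\begin{proof}
Consider the real algebra with basis $\langle S\rangle$, for $S\subseteq P$, graded by $|S|$. The product $\langle S\rangle\langle T\rangle$ is $\langle S\cup T\rangle$ if $S$ and $T$ are disjoint and no element of $T$ lies below an element of $S$, and is $0$ otherwise. This algebra is associative with unit $\langle\emptyset\rangle$. If $\zeta=\sum_S\langle S\rangle$, then the coefficient of $\langle S\rangle$ in $\zeta^m$ is $\Omega_S(m)$.

The commutator of $\langle S\rangle$ and $\langle T\rangle$ is $0$ or $\pm\langle S\cup T\rangle$. It vanishes unless $S$ and $T$ are disjoint and joined by an edge. Hence the blocks span a Lie algebra $\mathfrak b$. Let $N_X=\sum_{x\in X}\langle\{x\}\rangle$ and $N_Y=\sum_{y\in Y}\langle\{y\}\rangle$. For $0\le\theta\le1$, put
\[
 \zeta_\theta=\sum_S\theta^{|S|}\langle S\rangle=e^{\theta N_X}e^{\theta N_Y}.
\]
With primes denoting derivatives in $\theta$, we have
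\[
 K:=\zeta_\theta^{-1}\zeta_\theta'=N_Y+e^{-\theta N_Y}N_Xe^{\theta N_Y}=N_Y+\sum_{x\in X}\langle\{x\}\rangle\prod_{y>x}\bigl(1+\theta\langle\{y\}\rangle\bigr).
\]
Thus $K\in\mathfrak b$, and its coefficients lie in $[0,1]$.

Let $D$ be the part of $\log\zeta$ in degrees at most $4$, and let $R=R(\theta)$ be the part of $\log(\zeta_\theta^{-1}e^{\theta D})$ in degrees at most $4$. Both lie in $\mathfrak b$ by the Baker--Campbell--Hausdorff formula. Since $\zeta^m=\exp(m\log\zeta)$, we have $D=\sum_{|S|\le4}\phi(S)\langle S\rangle$, summed over blocks. Also $R(0)=R(1)=0$, because $e^D$ and $\zeta$ agree in degrees at most $4$.

Set $U(\theta)=\zeta_\theta e^{R(\theta)}$. Then $U(0)=1$ and $U(1)=\zeta$, and $U(\theta)$ agrees with $e^{\theta D}$ in degrees at most $4$. Therefore
\[
 U^{-1}U'=\sum_{l\ge0}\frac{(-\ad R)^l}{l!}\Bigl(K+\frac{R'}{l+1}\Bigr)
\]
lies in $\mathfrak b$ and agrees with $D$ in degrees at most $4$. Write it as $\sum_Sc_S(\theta)\langle S\rangle$, and extend each $c_S$ periodically from $[0,1)$. The solution of $U'=U\sum_Sc_S\langle S\rangle$ with $U(0)=1$ then satisfies $U(m)=\zeta^m$. Expanding this solution in iterated integrals and taking the coefficient of $\langle P\rangle$ gives \eqref{eq:exact}.

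It remains to bound $c_S$ when $|S|=k\ge5$. The coefficient of $\langle T\rangle$ in $R$ is a polynomial in $\theta$ that depends only on the poset induced on $T$, and $|T|\le4$. So the coefficients of $R$ and $R'$ are bounded by an absolute constant. The set $S$ contains $O(k\Delta^3)$ blocks of size at most $4$. Hence each application of $\ad R$ multiplies the largest absolute value of a coefficient indexed by a subset of $S$ by at most $Bk\Delta^3$, for an absolute constant $B\ge1$. Only the terms with $l<k$ contribute to $c_S$, so
\[
 |c_S|\le O(1)\sum_{l<k}\frac{(Bk\Delta^3)^l}{l!}\le O(1)\,e^k(B\Delta^3)^{k-1}.
\]
Since $\Delta\ge2$, this is at most $\Delta^{C_0(k-1)}$ for a suitable $C_0$.
\end{proof}

\subsection{Weighted volumes}
A \emph{weight} is a function $w$ on blocks that equals $1$ on singletons and satisfies $0\le w(S)\le\Delta^{C_0(|S|-1)}$. We extend $\phi$ to a weight by setting $\phi(S)=0$ for $|S|\ge5$. We let $\bar\phi$ agree with $\phi$ for $|S|\le4$ and equal $\Delta^{C_0(|S|-1)}$ for $|S|\ge5$.

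A \emph{configuration} on a subset $Q\subseteq P$ is a partition of $Q$ into blocks, together with a height in $[0,1]$ for each block, such that the induced map $Q\to[0,1]$ is order-preserving. For $\lambda\ge0$, give the configurations with a fixed partition Lebesgue measure multiplied by $\prod_Sw(S)\lambda^{|S|-1}$. Let $Z_w(Q;\lambda)$ be the total measure, and write $Z_w(\lambda)=Z_w(P;\lambda)$.

Let $N_j(w)$ be the sum of $\prod_iw(S_i)$ over the block sequences of length $n-j$. Sorting the blocks by height shows that
\[
 Z_w(\lambda)=\sum_j\frac{N_j(w)}{(n-j)!}\lambda^j.
\]
In particular, $Z_w(0)$ is the volume $V$ of the order polytope of $P$. By \eqref{eq:exact},
\begin{equation}\label{eq:real}
 \bigl|m^{-n}\Omega(m)-Z_\phi(1/m)\bigr|\le Z_{\bar\phi}(1/m)-Z_\phi(1/m).
\end{equation}

Put $C_1=C_0+15$. For $0\le\lambda\le\Delta^{-C_1}$ and $k\ge1$, summing a geometric series gives
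\begin{equation}\label{eq:geom}
 \sum_{l\ge k}(e\Delta)^l\Delta^{C_0l}\lambda^l(8\Delta)^{l+1}\le\frac{(\Delta^{C_1}\lambda)^k}{4\Delta}.
\end{equation}

\begin{lemma}\label{lem:compare}
Let $0\le\lambda\le\Delta^{-C_1}$.
\begin{itemize}
\item[(a)] For every weight $w$ and all $v\in Q\subseteq P$, we have $Z_w(Q\setminus v;\lambda)\le8\Delta\,Z_w(Q;\lambda)$.
\item[(b)] If two weights $w,w'$ agree on blocks of size at most $k$, then
\[
 |\log Z_w(\lambda)-\log Z_{w'}(\lambda)|\le n(\Delta^{C_1}\lambda)^k.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) We induct on $|Q|$. Suppose $v\in Y$; the case $v\in X$ is dual. Choose a random configuration on $Q'=Q\setminus v$ according to the normalized measure. By induction, a given block $S$ occurs in it with probability at most
\[
 w(S)\lambda^{|S|-1}\frac{Z_w(Q'\setminus S;\lambda)}{Z_w(Q';\lambda)}\le w(S)\lambda^{|S|-1}(8\Delta)^{|S|}.
\]
By \eqref{eq:geom} with $k=1$, a given $x\in X\cap Q'$ fails to be a singleton with probability at most $1/(4\Delta)$. If $x$ is a singleton, then its height, given everything else, is uniform on an interval $[0,h]$ with $h\le1$. So this height exceeds $1-1/(4\Delta)$ with probability at most $1/(4\Delta)$.

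Hence, with probability at least $1/2$, all neighbors of $v$ in $Q'$ have height at most $1-1/(4\Delta)$. In that case $v$ can be added as a singleton at any height above $1-1/(4\Delta)$. This proves (a).

(b) By (a), we have $0\le\partial\log Z_w(\lambda)/\partial w(S)\le\lambda^{|S|-1}(8\Delta)^{|S|}$. Integrate along the segment from $w$ to $w'$ and apply \eqref{eq:geom}.
\end{proof}

\begin{lemma}\label{lem:Z}
Uniformly for $0\le\lambda\le n^{-1/4}$ and $w\in\{\phi,\bar\phi\}$, we have
\[
 \log\frac{Z_w(\lambda)}V=(1+o(1))\frac{n\lambda}2\qquad\text{and}\qquad 0\le\log\frac{Z_{\bar\phi}(\lambda)}{Z_\phi(\lambda)}\le n^{1+o(1)}\lambda^4.
\]
\end{lemma}

\begin{proof}
The second claim is Lemma \ref{lem:compare}(b) with $k=4$. By the same lemma with $k=2$, it suffices to prove the first claim for one weight that equals $1/2$ on edges. For nonsingleton blocks, take $w(S)=2^{1-|S|}$ if $|S\cap X|=1$, and $w(S)=0$ otherwise.

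For this weight, once the heights $\xi$ of the minimal elements are chosen, each $y\in Y$ either is a singleton or joins the block of its highest neighbor. Thus
\[
 Z_w(\lambda)=\int_{[0,1]^X}\prod_{y\in Y}\bigl(1+\tfrac\lambda2-\ell_y(\xi)\bigr)\,d\xi=\bigl(1+\tfrac\lambda2\bigr)^nVp,
\]
where $p$ is the probability that a uniform point of the order polytope has all its $X$-coordinates at most $(1+\lambda/2)^{-1}$.

Fix an edge $x<y$. If the coordinate at $x$ violates this bound, then the coordinates at $x$ and $y$ both exceed $1-\lambda$. By Lemma \ref{lem:compare}(a), applied twice with parameter $0$, this has probability at most $(8\Delta\lambda)^2$. The order polytope is a sublattice of $[0,1]^P$, so decreasing events are positively correlated by the continuous FKG inequality \cite{KR}. Therefore $(1-(8\Delta\lambda)^2)^n\le p\le1$, and the claim follows.
\end{proof}

\begin{prop}\label{prop:middle}
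Uniformly for integers $n^{0.3}\le m\le\sqrt n$, we have
\[
 \log q(m)=(1+o(1))\frac n{m^2}\qquad\text{and}\qquad\log\frac{\Omega(m+1)}{\Omega(m-1)}=(2+o(1))\frac nm.
\]
\end{prop}

\begin{proof}
By \eqref{eq:real} and Lemma \ref{lem:Z}, we have $\Omega(k)=(1+o(1))k^nZ_\phi(1/k)$ for $k=m-1,m,m+1$. The function $\tau\mapsto\log(Z_\phi(e^\tau)/V)$ is convex and equals $(1+o(1))ne^\tau/2$. Comparing with difference quotients, we see that its derivative is also $(1+o(1))ne^\tau/2$ when $e^\tau\le2n^{-0.3}$. Hence
\[
 \log Z_\phi(1/k)-\log Z_\phi(1/(k+1))=(1+o(1))\frac n{2m^2}\qquad\text{for }k=m-1,m.
\]
In $\log q(m)$ these two quantities cancel up to $o(n/m^2)$. The main terms in both claims therefore come from the factors $k^n$.
\end{proof}

\subsection{The generating function at complex arguments}
Define
\[
 F_w(s)=\sum_jN_j(w)s^j,\qquad F=F_\phi,\qquad\text{and}\qquad H(s)=\frac{A_P(e^{-s})}{(1-e^{-s})^{n+1}}.
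\]
The polynomial $F$ has nonnegative coefficients. Its degree is at most $3n/4$, since $\phi$ vanishes on blocks with more than four elements.

\begin{lemma}\label{lem:F}
\begin{itemize}
\item[(a)] Uniformly for $0\le u\le n^{0.55}$, we have $F_{\bar\phi}(u)=(1+O(n^{-0.7}))F(u)$.
\item[(b)] If $u=u_n$ satisfies $0\le u\le4\sqrt n$, then $F(u+z)/F(u)\to e^{z/2}$ uniformly for $z$ in compact subsets of $\mathbb C$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $0\le u\le n^{0.55}$ and $w\in\{\phi,\bar\phi\}$. Termwise integration gives
\[
 F_w(u)=\int_0^\infty v^ne^{-v}Z_w(u/v)\,dv.
\]
We claim that restricting this integral to $|v-n|\le n^{0.7}$ changes it by a factor $1+O(1/n)$. For each term with $j\le n^{0.6}$, this follows from the concentration of the gamma density $v^{n-j}e^{-v}/(n-j)!$. For the other terms, the inequality $n!/(n-j)!\ge(n/e)^j$ and Lemma \ref{lem:Z} give
\[
 \sum_{j>n^{0.6}}N_j(w)u^j\le n!\,e^{-n^{0.6}}Z_w(e^2u/n)\le F_w(0)\exp(4u-n^{0.6}).
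\]
This proves the claim. Applying Lemma \ref{lem:Z} on the restricted range yields (a), and also
\begin{equation}\label{eq:Freal}
 \log\bigl(F(u)/F(0)\bigr)=(1+o(1))\,u/2+o(1).
\end{equation}

For (b), we may pass to a subsequence on which $u$ is bounded or tends to infinity. By \eqref{eq:Freal}, the bound $|F(s)|\le F(|s|)$, and Vitali's theorem, $F(s)/F(0)\to e^{s/2}$ locally uniformly on $\mathbb C$. This settles the bounded case.

Suppose $u\to\infty$, and let $J$ be a random integer with $\Pr[J=j]=N_j(\phi)u^j/F(u)$. For fixed $0<x\le2$, Equation \eqref{eq:Freal} gives $\EE x^J=\exp((x-1)u/2+o(u))$. By Markov's inequality, $J/u\to1/2$ in probability. By Jensen's inequality, $\EE e^{bJ/u}\le(\EE2^J)^{b/(u\log2)}=O(1)$ for each fixed $b>0$. Since $|1+z/u|^J\le e^{|z|J/u}$, uniform integrability gives
\[
 F(u+z)/F(u)=\EE(1+z/u)^J\to e^{z/2},
\]
uniformly for bounded $z$.
\end{proof}

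For $s\notin2\pi i\ZZ$, write $s_l=s+2\pi il$ and $\sigma=\min_{l\in\ZZ}|s_l|$. If $0\le\im s\le2\pi$ and $l\ne0,-1$, then $|s_l|^2\ge\sigma^2+l^2$. For such $s$ and $l$, and $n\ge8$, Bernoulli's inequality gives
\begin{equation}\label{eq:tail}
 \Bigl(\frac\sigma{|s_l|}\Bigr)^{n/4}\le\frac{8\sigma^2}{nl^2}.
\end{equation}
Up to normalization, the main term of the next formula depends on $P$ only through $n$.

\begin{prop}\label{prop:universal}
Let $u=u_n$ satisfy $0\le u\le4\sqrt n$. Uniformly for bounded $z$ with $s=u+z\notin2\pi i\ZZ$, we have
\begin{equation}\label{eq:universal}
 \frac{H(s)}{F(u)e^{z/2}}=\sum_{l\in\ZZ}\frac{(-1)^l}{s_l^{\,n+1}}+o(\sigma^{-n-1}).
\end{equation}
\end{prop}

\begin{proof}
The left side and the sum both change sign under $z\mapsto z+2\pi i$, so we may assume $0\le\im s\le2\pi$. Let $\kappa$ be the function of period $1$ with $\kappa(\theta)=e^{-s\theta}/(1-e^{-s})$ on $[0,1)$. Its Fourier coefficients are the numbers $1/s_l$.

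When $\re s>0$, the function $\kappa$ is the periodization of $e^{-s\theta}\mathbf 1_{\theta\ge0}$. Multiply \eqref{eq:exact} by $e^{-sm}$, sum over $m$, and reduce each $\xi_i$ modulo $1$. This gives
\[
 H(s)=\sum_{(S_1,\dots,S_k)}\int_{[0,1]^k}\kappa(\theta_1)\kappa(\theta_2-\theta_1)\cdots\kappa(\theta_k-\theta_{k-1})\kappa(-\theta_k)\prod_{i=1}^kc_{S_i}(\theta_i)\,d\theta.
\]
By analytic continuation, this holds for all $s\notin2\pi i\ZZ$.

If all the blocks have size at most $4$, the integral equals $\prod_i\phi(S_i)\sum_ls_l^{-k-1}$. To bound the other integrals, note that convolution with $\kappa$ has norm $1/\sigma$ on $L^2(\mathbb R/\ZZ)$, and that
\[
 \|\kappa\|_2^2=\sum_l|s_l|^{-2}\le(2+\pi\sigma)\sigma^{-2}.
\]
Each integral involves $k-1$ convolutions and two further copies of $\kappa$. Its absolute value is therefore at most $(2+\pi\sigma)\sigma^{-k-1}\prod_i\bar\phi(S_i)$. Summing over block sequences, we get
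\[
 \Bigl|H(s)-\sum_l\frac{F(s_l)}{s_l^{\,n+1}}\Bigr|\le(2+\pi\sigma)\frac{F_{\bar\phi}(\sigma)-F(\sigma)}{\sigma^{n+1}}.
\]
Since $\sigma=u+O(1)$, Lemma \ref{lem:F} shows that $F(\sigma)=O(F(u))$ and that the right side is $o(F(u)\sigma^{-n-1})$.

For each fixed $l$, Lemma \ref{lem:F}(b) gives $F(s_l)/F(u)\to(-1)^le^{z/2}$. The bound on the degree of $F$ gives
\[
 \Bigl|\frac{F(s_l)}{s_l^{\,n+1}}\Bigr|\le\Bigl(\frac\sigma{|s_l|}\Bigr)^{n/4}\frac{F(\sigma)}{\sigma^{n+1}}.
\]
As $\sigma^2=O(n)$, the bound \eqref{eq:tail} makes the tails of both sums uniformly small, and \eqref{eq:universal} follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By \eqref{eq:pal}, it suffices to consider the zeros with $|t|\le1$.

\subsection{Zeros near the origin}
The following argument goes back to Hutchinson \cite{Hutchinson}.

\begin{prop}\label{prop:edge}
For large $n$, all zeros of $A_P(t)$ with $|t|\le e^{-4\sqrt n}$ are real and simple.
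\end{prop}

\begin{proof}
Let $M=\lfloor\sqrt n/3\rfloor$. By Propositions \ref{prop:four} and \ref{prop:middle}, we have $q(m)>4$ for $2\le m\le M$, and $q(M)>9$. The radii $r_m=\sqrt{\Omega(m-1)/\Omega(m+1)}$ increase strictly for $2\le m\le M$, and $r_M=\exp(-(3+o(1))\sqrt n)$.

Fix such an $m$, and let $b_j=\Omega(j)r_m^j$. Then $b_{m\pm1}=b_m/\sqrt{q(m)}$. The sequence $(b_j)$ is log-concave by Lemma \ref{lem:inj}. So it decreases on each side of $j=m$, and $b_j\le b_mq(m)^{-|j-m|/2}$.

At $t=-r_m$, the terms of \eqref{eq:ogf} on each side of the $m$th form an alternating series whose sum has absolute value less than $b_m/2$. Thus $A_P(-r_m)$ has sign $(-1)^m$. Also $A_P(t)<0$ for small negative $t$. Counting $t=0$, we obtain $M$ distinct real zeros in $(-r_M,0]$.

On the circle $|t|=r_M$, the $M$th term of \eqref{eq:ogf} exceeds the sum of the absolute values of all the others, because $q(M)>9$. By Rouch\'e's theorem, $A_P(t)$ has exactly $M$ zeros inside this circle, counted with multiplicity. We have found all of them.
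\end{proof}

\subsection{The remaining zeros}

\begin{prop}\label{prop:center}
For large $n$, all zeros of $A_P(t)$ with $e^{-4\sqrt n}\le|t|\le1$ are real and simple.
\end{prop}

\begin{proof}
Suppose not, and pass to a subsequence. The polynomial $A_P(t)$ is real and has no positive zeros. So $H$ has zeros at
\[
 s'=u+i\theta\qquad\text{and}\qquad s''=u+i(2\pi-\theta),
\]
where $0\le u\le4\sqrt n$ and $0<\theta\le\pi$, and the zero is multiple if $\theta=\pi$. We may assume that $u/\sqrt n\to b\in[0,4]$ and $\theta\to\theta_0$.

\emph{Case 1: $b>0$.} We may also assume that $(n+1)/u$ converges modulo $1$ to some $\mu$. For fixed $l$ and bounded $z$, with $s=u+z$, we have
\[
 \Bigl(\frac u{s_l}\Bigr)^{n+1}=\exp\Bigl(-\frac{n+1}u(z+2\pi il)+\frac{(z+2\pi il)^2}{2b^2}+o(1)\Bigr).
\]
Multiply \eqref{eq:universal} by $u^{n+1}\exp((n+1)z/u-z^2/(2b^2))$, which has absolute value of order $\sigma^{n+1}$. By \eqref{eq:tail}, the result converges locally uniformly in $z$ to
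\[
 \sum_{l\in\ZZ}(-1)^l\rho^{l^2}x^l,\qquad\text{where }\rho=e^{-2\pi^2/b^2}\text{ and }x=e^{2\pi i(z/b^2-\mu)}.
\]
By the Jacobi triple product identity, this series equals
\[
 \prod_{j\ge1}(1-\rho^{2j})(1-\rho^{2j-1}x)(1-\rho^{2j-1}/x).
\]
Its zeros in $z$ are therefore simple, and their imaginary parts are odd multiples of $\pi$. It vanishes at $z=i\theta_0$, so $\theta_0=\pi$. But then the two zeros $s'-u$ and $s''-u$ converge to the same simple zero, contradicting Hurwitz's theorem.

\emph{Case 2: $b=0$.} Now $\sigma^2=o(n)$. For bounded $z$ with $0<\im z<2\pi$, Equations \eqref{eq:tail} and \eqref{eq:universal} give
\begin{equation}\label{eq:two}
 \frac{s^{n+1}H(s)}{F(u)e^{z/2}}=1-\omega(s)+o(1+|\omega(s)|),\qquad\text{where }\omega(s)=\Bigl(\frac s{s-2\pi i}\Bigr)^{n+1}.
\end{equation}
Since $H(s')=0$ and $|\omega(s')|\le1$, we have $\omega(s')\to1$. The identity $|s'-2\pi i|^2-|s'|^2=4\pi(\pi-\theta)$ then gives $\pi-\theta=o(|s'|^2/n)$.

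Put $s^*=u+i\pi$ and $\delta=|s^*|^2/(n+1)$, so that $\delta\to0$. Both $s'$ and $s''$ lie within $o(\delta)$ of $s^*$. Since
\[
 \frac{\omega'(s)}{\omega(s)}=-\frac{2\pi i(n+1)}{s(s-2\pi i)}\qquad\text{and}\qquad s^*(s^*-2\pi i)=|s^*|^2,
\]
we obtain $\omega(s^*+\delta v)\to e^{-2\pi iv}$ locally uniformly in $v$. So the left side of \eqref{eq:two}, evaluated at $s=s^*+\delta v$, converges locally uniformly to $1-e^{-2\pi iv}$. This limit has a simple zero at $v=0$, to which two zeros converge. Again this contradicts Hurwitz's theorem.
\end{proof}

Propositions \ref{prop:edge} and \ref{prop:center}, together with \eqref{eq:pal} and the reduction in Section \ref{sec:conv}, prove Theorem \ref{thm:main}.

\section{Other generalizations of zig-zag posets}\label{sec:other}

\subsection{Sparse posets of larger height}
Stembridge \cite{Stembridge} found a naturally labeled poset $Q$ of width two for which $A_Q(t)$ has nonreal zeros. We show that its zeros reappear, after rescaling, among the smallest zeros for large sparse posets.

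Write $Q$ as a disjoint union of two chains $Q_1$ and $Q_2$. Let $c_k$ count the sequences of $k$ incomparable pairs $(p_i,p_i')\in Q_1\times Q_2$ with $p_1<\dots<p_k$ and $p_1'<\dots<p_k'$. Then
\begin{equation}\label{eq:rook}
 A_Q(t)=t\sum_{k\ge0}c_kt^k.
\end{equation}
This is the non-nesting rook interpretation of Alexandersson and Jal \cite{AJ}. To see it, label $Q$ by the linear extension that takes an element of $Q_1$ whenever possible. A descent is then an element of $Q_2$ immediately followed by an incomparable element of $Q_1$. Each sequence counted by $c_k$ is the list of descents of exactly one linear extension, obtained by writing the remaining elements in increasing order between the prescribed descents.

The proof below counts independent sets by their defects, a standard method for expanders; compare \cite{JKP}.

\begin{proof}[Proof of Theorem \ref{thm:height}]
Let $h=|Q|$ and $d=\lceil\log^2N\rceil$, with $N\to\infty$. By \cite{MSS}, there is a $d$-regular bipartite multigraph $G$ between two copies of $[N]$ whose nontrivial eigenvalues have absolute value at most $\rho d$, where $\rho=2/\sqrt d$. By the expander mixing lemma, sets of sizes $a$ and $b$ on opposite sides with no edge between them satisfy $ab\le\rho^2(N-a)(N-b)$. In particular:
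\begin{itemize}
\item any two sets of size greater than $\rho N$ on opposite sides are joined by an edge;
\item a set of size $a$ on one side has at least $\min(N/2,\,ad/8)$ neighbors.
\end{itemize}
Let $P$ be the poset on $Q\times[N]$ generated by the relations $(p,i)<(p',j)$, for $p<p'$ in $Q$ and $(i,j)$ an edge of $G$. Its height is at most $h$, and its degrees are at most $h^2d^h$. Call the sets $\{p\}\times[N]$ \emph{fibers}.

We first show that $P$ has at most $(c_1+o(1))4^N$ antichains. Given an antichain, call a fiber \emph{heavy} if it contains more than $\rho N$ of its elements. The heavy fibers are indexed by an antichain $T$ of $Q$, so $|T|\le2$. At most $2^{N+o(N)}$ antichains have $|T|\le1$.

Now fix one of the $c_1$ choices with $|T|=2$. Suppose that $k\ge1$ elements of the antichain lie outside $T\times[N]$, so that $k\le h\rho N$. Some fiber contains at least $k/h$ of them. Since $Q$ has width two, the index of that fiber is comparable to an element of $T$. This excludes at least $\min(N/2,\,kd/(8h))$ elements of $T\times[N]$. The number of such antichains is therefore at most
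\[
 4^N\sum_{1\le k\le h\rho N}\binom{hN}k\bigl(2^{-N/2}+2^{-kd/(8h)}\bigr)=o(4^N).
\]
At most $4^N$ antichains lie inside $T\times[N]$, which proves the bound.

For a two-element antichain $T$ of $Q$, call an order ideal of $P$ \emph{of type $T$} if it consists of all fibers indexed by elements strictly below an element of $T$, together with a nonempty proper subset of each of the two fibers indexed by $T$. There are $(2^N-2)^2$ ideals of each type, and an ideal has at most one type. Ideals are equinumerous with antichains, so all but $o(4^N)$ ideals have a type.

Consider ideals $I_1$ and $I_2$ of types $\{p_1,p_1'\}$ and $\{p_2,p_2'\}$, with $p_i\in Q_1$ and $p_i'\in Q_2$. The inclusion $I_1\subseteq I_2$ requires $p_1\le p_2$ and $p_1'\le p_2'$. It always holds if both inequalities are strict. Otherwise it holds for a fraction $O((3/4)^N)$ of the pairs. Since $\Omega_P(k+1)$ counts the multichains of $k$ ideals, we get
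\[
 \Omega_P(k+1)=(c_k+o(1))4^{Nk}\qquad\text{for each fixed }k.
\]
Moreover, $c_h=0$ and $\Omega_P(k+l+1)\le\Omega_P(k+1)\Omega_P(l+1)$. It follows that
\[
 \sum_{k\ge0}\Omega_P(k+1)(4^{-N}z)^k\longrightarrow\sum_{k\ge0}c_kz^k
\]
locally uniformly on $\mathbb C$. By \eqref{eq:rook}, the limit has a nonreal zero. By \eqref{eq:ogf} and Hurwitz's theorem, so does $A_P(t)$ for large $N$.
\end{proof}

\subsection{Trees}

\begin{proof}[Proof of Theorem \ref{thm:trees}]
Let $P$ consist of an element $x$, a chain of $a$ elements below $x$, a set of $b$ leaves covering $x$, and a further path $x<v_1>v_2>v_3$. Its Hasse diagram is a tree whose only branch point is $x$. Sorting the order-preserving maps by their value $i+1$ at $x$ gives
\[
 \Omega_P(m)=\sum_{i+j=m-1}\binom{i+a}a(j+1)^b\,g(i,j),\qquad g(i,j)=\binom{i+j+3}3-\binom{i+2}3.
\]
The homogeneous part of $g$ of top degree is $((i+j)^3-i^3)/6$.

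In the region $\re s>0$, $|\im s|<\pi$, define
\begin{align*}
 f_1(s)&=\sum_{i\ge0}\binom{i+a}ae^{-si}=(1-e^{-s})^{-a-1},\\
 f_2(s)&=\sum_{j\ge0}(j+1)^be^{-sj}=e^s\,b!\sum_{l\in\ZZ}s_l^{-b-1},
\end{align*}
where $s_l=s+2\pi\sqrt{-1}\,l$ as before, and the last equality is Poisson summation. Then
\[
 \sum_{m\ge1}\Omega_P(m)e^{-sm}=e^{-s}\Bigl[g(-\partial_{s'},-\partial_{s''})f_1(s')f_2(s'')\Bigr]_{s'=s''=s}.
\]

Fix $\beta>0$, and let $a\to\infty$ with $b=\lfloor\beta a\rfloor$. Locally uniformly in the region, $f_2(s)=(1+o(1))e^sb!\,s^{-b-1}$. Hence, for fixed $k$,
\[
 \frac{(-1)^kf_1^{(k)}(s)}{a^kf_1(s)}\to\frac1{(e^s-1)^k}\qquad\text{and}\qquad\frac{(-1)^kf_2^{(k)}(s)}{a^kf_2(s)}\to\Bigl(\frac\beta s\Bigr)^k.
\]
Consequently,
\[
 \frac{6e^s(e^s-1)^3}{a^3f_1(s)f_2(s)}\sum_{m\ge1}\Omega_P(m)e^{-sm}\longrightarrow\Bigl(1+\beta\,\frac{e^s-1}s\Bigr)^3-1
\]
locally uniformly.

Take $\re s=6$, and let $\im s$ run from $0$ to $\pi$. The argument of $(e^s-1)/s$ moves continuously from $0$ to $\pi-\arctan(\pi/6)$, which exceeds $5\pi/6$. So it equals $5\pi/6$ at some point $s^*$ with $0<\im s^*<\pi$. Choose $\beta$ so that $\beta(e^{s^*}-1)/s^*$ has absolute value $\sqrt3$. Then $1+\beta(e^{s^*}-1)/s^*$ is a primitive cube root of unity, and the limit vanishes at $s^*$. By Hurwitz's theorem, $A_P(t)$ has zeros converging to the nonreal number $e^{-s^*}$.
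\end{proof}

\section{Further thoughts and open questions}\label{sec:open}

\subsection{Dense bipartite posets}
Our proof uses the degree bound both for small and for large $m$. We expect that it is needed only for the simplicity of the zeros.

\begin{conj}
For every bipartite poset $P$, the polynomial $A_P(t)$ has only real zeros.
\end{conj}

This would strengthen, in height two, Br\"and\'en's theorem \cite{BrSign} that graded posets have gamma-nonnegative $P$-Eulerian polynomials. The double zeros for complete bipartite posets show that the conjecture has no room to spare.

\subsection{Small heights, fences, and chainlinks}
Theorems \ref{thm:main} and \ref{thm:height} leave a finite range of heights undecided.

\begin{question}
What is the smallest height of a counterexample to the Neggers conjecture?
\end{question}

Theorem \ref{thm:trees} does not settle the case of fences, the posets whose Hasse diagrams are paths. Nor do our results answer the question of Petersen and Zhuang \cite{PZ} on the real-rootedness of their chainlink polynomials $Z_n^r(t)$ for all $n$ and $r$.

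\end{document}
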